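\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{TheoremA}{Theorem \ref{main}}
\newtheorem*{TheoremB}{Theorem \ref{general}}
\newtheorem*{TheoremC}{Theorem \ref{sharp}}
\newtheorem*{TheoremD}{Theorem \ref{profile}}
\newtheorem*{TheoremE}{Theorem \ref{finite}}
\newtheorem*{TheoremF}{Theorem \ref{power}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Sharp forbidden word conditions]{Sharp forbidden word conditions for uniqueness and finiteness of measures of maximal entropy}
\author{Claude}
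\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the subshift on an alphabet $\A$ with forbidden list $\F$, and let $\F_n$ be the set of $n$-letter words in $\F$. We show that if $\sum_n |\F_n|c^n<|\A|c-1$ for some $c>0$, then $X$ has a unique measure of maximal entropy, and this measure is Bernoulli. This improves a theorem of Pavlov, which needed $|\F_n|$ to grow more slowly than $(|\A|/3)^{n/3}$ and gave the K-property. The condition is sharp: on every alphabet, uniqueness can fail in the case of equality.

We also show that if $|\F_n|$ has exponential growth rate less than the entropy of $X$, then there are finitely many ergodic measures of maximal entropy, each Bernoulli up to a period. This answers a question of Buzzi. Both results are applied to power-free shifts.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A subshift $X$ can be specified by a finite alphabet $\A$ and a list $\F$ of forbidden words. This paper concerns what the numbers $|\F_n|$ of forbidden words of each length say about the measures of maximal entropy (MMEs) of $X$. Miller \cite{miller} showed that $X$ is nonempty if $\sum_n|\F_n|c^n\le|\A|c-1$ for some $c>0$, a condition which goes back to Golod and Shafarevich \cite{GS}. Pavlov \cite{pavlov} showed that under the much stronger hypothesis
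\begin{equation}\label{pavhyp}
\sum_{n=1}^\infty n^2|\F_n|\,(3/|\A|)^{n/3}<\frac1{36},
\end{equation}
$X$ has a unique MME, which has the K-property. He asked whether the growth rate $|\A|^{1/3}$ is optimal. Bui and Rosenfeld \cite{BR} later showed that one step of his proof, a uniform bound on the number of words, needs only the strict form of Miller's inequality. Our main result is that this strict inequality already gives uniqueness, and also the Bernoulli property.

\begin{TheoremA}
If there exists $c>0$ with
\begin{equation}\label{millerhyp}
\sum_{n=1}^\infty|\F_n|c^n<|\A|c-1,
\end{equation}
then $X$ has a unique MME, and it is Bernoulli.
\end{TheoremA}

Hypothesis \eqref{pavhyp} implies \eqref{millerhyp} with $c=3/|\A|$. Moreover, for any $\gamma<|\A|$, \eqref{millerhyp} holds for all lists of sufficiently long words with $|\F_n|\le\gamma^n$. So the answer to Pavlov's question is that every growth rate below $|\A|$ is allowed.

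We deduce Theorem~\ref{main} from a criterion involving the topological entropy $h(X)$. Define
\[
\Theta:=\sum_{n=1}^\infty(n-1)|\F_n|e^{-nh(X)}.
\]

\begin{TheoremB}
If $X$ is nonempty and $\Theta<1$, then $X$ has a unique MME $\mu$, and it is Bernoulli. Every word $w$ satisfies $\mu([w])\le(1-\Theta)^{-1}e^{-|w|h(X)}$. For all $n$ and $\epsilon>0$, the $n$-letter words with $\mu([w])\geq\epsilon(1-\Theta)e^{-nh(X)}$ have total measure at least $1-\epsilon$.
\end{TheoremB}

Neither inequality can be relaxed.

\begin{TheoremC}
{\rm(a)} On every alphabet with at least two letters, there is a forbidden list for which $\Theta=1$, equality holds in \eqref{millerhyp} for some $c$, and $X$ has two ergodic MMEs.

{\rm(b)} For every $\epsilon>0$, there are $\A$ and $\F$ for which $\Theta<1+\epsilon$ and $X$ has infinitely many ergodic MMEs.
\end{TheoremC}

On large alphabets, \eqref{millerhyp} is in fact the true threshold for every distribution of word lengths.

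\begin{TheoremD}
Let $p_1=0$ and $p_n\ge0$ for $n\geq2$, and let $Q(z)=1-z+\sum_np_nz^n$.

{\rm(a)} If $Q(z)<0$ for some $z>0$, then on any alphabet, every list with $|\F_n|\le p_n|\A|^n$ for all $n$ induces a subshift with a unique MME.

{\rm(b)} If $Q(z)\in(0,\infty]$ for all $z>0$, then on every sufficiently large alphabet, some finite list with $|\F_n|\le p_n|\A|^n$ for all $n$ induces a subshift with two ergodic MMEs.
\end{TheoremD}

Our other general result needs no bound on the value of a series. It uses only the growth rate $h_\F:=\limsup_n\frac1n\log^+|\F_n|$.

\begin{TheoremE}
If $h_\F<h(X)$, then $X$ has finitely many ergodic MMEs, and each is Bernoulli up to a period.
\end{TheoremE}

By Theorem~\ref{sharp}(b), the hypothesis cannot be weakened to $h_\F\le h(X)$, or even to $\Theta<\infty$.

\begin{remark}
Buzzi \cite{buzzi} obtained the conclusion of Theorem~\ref{finite} for subshifts of quasi-finite type, in which the so-called constraints grow at a rate less than $h(X)$. He showed that the growth rate $h_{\mathcal M}$ of the minimal forbidden words is at most that of the constraints, so Theorem~\ref{finite} contains this part of his theorem. In a footnote to that comparison (we refer to the arXiv version), he asked for an example with $h_{\mathcal M}<h(X)$ and infinitely many ergodic MMEs. Theorem~\ref{finite} shows that there is none. Buzzi's proof uses a countable state Markov shift and produces many periodic points. Ours must be different, since it applies to subshifts with no periodic points.
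\end{remark}

Such subshifts are our main application. The $\alpha$-free shift on $q$ letters forbids all repetitions of exponent at least $\alpha$, and the $\alpha^+$-free shift forbids those of exponent greater than $\alpha$. Climenhaga \cite{clim} proved that both have a unique MME when $q\geq2$ and $\alpha>12$.

\begin{TheoremF}
For $\alpha>1$, every $\alpha$-free or $\alpha^+$-free shift of positive entropy has finitely many ergodic MMEs, each Bernoulli up to a period. The $\alpha^+$-free shift has a unique MME, which is Bernoulli, if $q\ge2$ and $\alpha\geq4$, or $q\geq3$ and $\alpha\geq3$, or $q\geq4$ and $\alpha\geq2$. The same holds for the $\alpha$-free shift if $q\ge2$ and $\alpha>4$, or $q\geq3$ and $\alpha\geq3$, or $q\geq4$ and $\alpha>2$, or $q\geq5$ and $\alpha\geq2$.
\end{TheoremF}

Section~\ref{defs} fixes notation and collects preliminary facts. Theorems~\ref{general} and \ref{main} are proved in Sections~\ref{conformal} and \ref{unique}, and Theorem~\ref{finite} in Sections~\ref{mero} and \ref{finiteness}. Section~\ref{examples} gives the examples for Theorems~\ref{sharp} and \ref{profile}, and Section~\ref{apps} the applications.

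\section{Definitions and preliminaries}\label{defs}

See \cite{walters} for background in ergodic theory. We write $q=|\A|$, $\A^*$ for the set of words (including the empty word $\varnothing$), and $|w|$ for the length of $w$. For $S\subset\A^*$, we write $S_n=S\cap\A^n$. The list $\F$ is any set of nonempty words.

\begin{definition}
A word or infinite sequence is \textbf{free} if it has no subword in $\F$. The subshift $X\subset\A^\Z$ is the set of free biinfinite sequences, with the left shift $\sigma$. We write $\W$ for the set of free words, $W_n=|\W_n|$, and $W(z)=\sum_{n\geq0}W_nz^n$.
\end{definition}

\begin{definition}
The \textbf{language} $\mathcal L(X)$ is the set of subwords of points of $X$. For nonempty $X$, the \textbf{topological entropy} is $h=h(X)=\inf_n\frac1n\log|\mathcal L_n(X)|$, and we put $\lambda=e^h$. An \textbf{MME} is a $\sigma$-invariant probability measure on $X$ with entropy $h$.
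\end{definition}

MMEs exist, and their ergodic components are MMEs. Under an MME, any $n$ consecutive letters have Shannon entropy at least $nh$.

Free words need not lie in $\mathcal L(X)$, but
\begin{equation}\label{growth}
W_n\geq\lambda^n\quad\text{and}\quad W_n^{1/n}\to\lambda.
\end{equation}
The inequality is clear. For the limit, fix $k$. By compactness, there is $r$ such that the central $k$ letters of any word in $\W_{k+2r}$ form a word of $\mathcal L(X)$. Hence $W_{jk+2r}\le q^{2r}|\mathcal L_k(X)|^j$ for all $j$.

\begin{definition}
A \textbf{past} is a sequence $x=\ldots x_{-2}x_{-1}$, and a \textbf{future} is a sequence $y=y_0y_1\ldots$. The sets of free pasts and free futures are $\Omega^-$ and $\Omega^+$. We identify the pair $(x,y)$ with the point $xy\in\A^\Z$, and write $\mu^-$ and $\mu^+$ for the two marginals of a measure $\mu$ on $\A^\Z$. The \textbf{cylinder} $[w]$ is the set of futures (or of points whose futures) begin with $w$, and $[w]^-$ is the set of pasts ending with $w$.
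\end{definition}

\begin{definition}
A \textbf{split} is a pair $(u,v)$ of nonempty words with $uv\in\F$. The set of splits is denoted by $\Sp$.
\end{definition}

If $x$ and $y$ are free but $xy$ is not, then $x$ ends with $u$ and $y$ begins with $v$ for some split $(u,v)$. Note also that $\Theta=\sum_{(u,v)\in\Sp}\lambda^{-|u|-|v|}$.

\begin{definition}
An invariant measure $\mu$ is \textbf{Bernoulli up to a period} if, for some $p\ge1$, there is a partition mod $0$ into sets $Y,\sigma Y,\ldots,\sigma^{p-1}Y$ with $\sigma^pY=Y$ such that $(\sigma^p,\mu(\,\cdot\mid Y))$ is isomorphic to a Bernoulli shift. It is \textbf{Bernoulli} if this holds with $p=1$.
\end{definition}

We will use two known results, whose short proofs we include. The first is the counting form of Miller's theorem; see \cite{GS,rosenfeld,BR}.

\begin{lemma}\label{GSlem}
If $r>0$ and $\sum_k|\F_k|r^k\le qr-1$, then $X$ is nonempty and $\lambda\geq1/r$.
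\end{lemma}

\begin{proof}
Put $W_j=0$ for $j<0$. A one-letter extension of a free word is either free or ends with a forbidden word, so $W_{n+1}\geq qW_n-\sum_k|\F_k|W_{n+1-k}$. If $W_{j+1}\geq W_j/r$ for all $j<n$, then $W_{n+1}\geq W_n(q-\sum_k|\F_k|r^{k-1})\geq W_n/r$. Thus $W_n\geq r^{-n}$ for all $n$, and we conclude by compactness and \eqref{growth}.
\end{proof}

The second is a special case of a theorem of Berbee \cite{berbee}.

\begin{lemma}\label{bern}
An ergodic invariant measure $\mu$ on $\A^\Z$ which is not singular with respect to $\mu^-\times\mu^+$ is Bernoulli up to a period.
\end{lemma}

\begin{proof}
Call a finite measure $\nu$ \emph{dominated} if it is absolutely continuous with respect to the product of a finite measure on pasts and a finite measure on futures. In that case $\nu\ll\nu^-\times\nu^+$, because the two marginal densities are positive $\nu$-a.e. So the absolutely continuous part of $\mu$ with respect to $\mu^-\times\mu^+$ is the largest dominated measure below $\mu$. Since $\A$ is finite, $\sigma$ preserves domination, and so this part is invariant. It is nonzero, so by ergodicity $\mu\ll\mu^-\times\mu^+$.

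The past and future tail $\sigma$-algebras of $\mu$ coincide mod $0$ \cite{RS}. If they were nonatomic, there would be functions with nonatomic distributions satisfying $g^-(x)=g^+(y)$ $\mu$-a.e., and this equality defines a $(\mu^-\times\mu^+)$-null set. So the tail has an atom $Y$, and by ergodicity it consists of finitely many atoms $Y,\ldots,\sigma^{p-1}Y$, which $\sigma$ permutes cyclically.

The measure $\nu=\mu(\,\cdot\mid Y)$ has trivial future tail and has a density $\varphi$ with respect to $\nu^-\times\nu^+$. The joint law of $x$ and $(y_i)_{i\geq n}$ has density $\mathbb E_{\nu^+}(\varphi(x,\cdot)\mid y_n,y_{n+1},\ldots)$. By the reverse martingale theorem and bounded convergence in $x$, this tends to $1$ in $L^1(\nu^-\times\nu^+)$. Thus the process of $p$-blocks is weak Bernoulli under $\nu$, and hence Bernoulli \cite{FO}.
\end{proof}

\section{Upper bounds on $W_n$ and conformal measures}\label{conformal}

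In this section, $X$ is nonempty and $\Theta<1$. We begin with a version of the bound of Bui and Rosenfeld \cite{BR}. The count is theirs. Applying it at a running maximum removes their assumption on the ratios $W_{n+1}/W_n$.

\begin{lemma}\label{count}
For all $n$, $W_n\le\lambda^n/(1-\Theta)$.
\end{lemma}

\begin{proof}
Let $M_n=\max_{0\le k\le n}W_k\lambda^{-k}$, and let $k$ attain the maximum. Counting the concatenations of two words of $\W_k$ gives
\[
W_{2k}\geq W_k^2-\sum_{(u,v)\in\Sp}W_{k-|u|}W_{k-|v|}\geq(1-\Theta)M_n^2\lambda^{2k}.
\]
So $M_{2n}\geq(1-\Theta)M_n^2$, and by iteration $(1-\Theta)M_{2^jn}\geq((1-\Theta)M_n)^{2^j}$. By \eqref{growth}, the left side grows subexponentially in $2^j$. Hence $(1-\Theta)M_n\le1$.
\end{proof}

Next we construct measures on pasts and futures by Patterson's method \cite{patterson}.

\begin{lemma}\label{conf}
There are probability measures $m^\pm$ on $\Omega^\pm$ such that, for every word $w$ and all Borel sets $E^\pm\subset\Omega^\pm$,
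\begin{equation}\label{scale}
\begin{split}
m^+(wE^+)&=\lambda^{-|w|}\,m^+\{y\in E^+:wy\text{ is free}\},\\
m^-(E^-w)&=\lambda^{-|w|}\,m^-\{x\in E^-:xw\text{ is free}\},
\end{split}
\end{equation}
and such that every MME is absolutely continuous with respect to $m^-\times m^+$.
\end{lemma}

\begin{proof}
Regard a word as a future by padding it on the right with a new symbol $*$, and as a past by padding it on the left. For $0<s<1/\lambda$, the measure $W(s)^{-1}\sum_{w\in\W}s^{|w|}\delta_w$ then defines probability measures $m_s^+$ and $m_s^-$ on compact sequence spaces. Choose a sequence $s\uparrow1/\lambda$ along which both converge weakly, and call the limits $m^\pm$. By \eqref{growth}, $W(s)\to\infty$, so $m^\pm$ is carried by $\Omega^\pm$.

For a letter $a$, let $B_a$ be the set of $y$ for which $ay$ has a prefix in $\F$. Then $m_s^+(aE)=s\,m_s^+(E\setminus B_a)$ for all Borel $E$. In particular, $m_s^+$ and $m^+$ give each cylinder $[v]$ measure at most $\lambda^{-|v|}$. So, for all of these measures, $B_a$ differs from a fixed clopen set by a set of measure at most $\sum_{n>N}|\F_n|\lambda^{1-n}$, which tends to $0$ as $N\to\infty$. The identity therefore passes to the limit for cylinders $E$, and so holds for all Borel $E$. Induction on $|w|$ gives the first line of \eqref{scale}, and the second is symmetric.

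Let $\mu$ be an MME. Let $\mu_{j,k}$ be the law under $\mu$ of the pair of words $(x_{-j}\ldots x_{-1},\,y_0\ldots y_{k-1})$, and let $U_{j,k}$ be the uniform measure on $\W_j\times\W_k$. With $\pi_j=W_js^j/W(s)$, we have $m_s^-\times m_s^+=\sum\pi_j\pi_kU_{j,k}$. Put $\mu_s=\sum\pi_j\pi_k\mu_{j,k}$. Each $\pi_j$ tends to $0$ as $s\uparrow 1/\lambda$, so $\mu_s\to\mu$ weakly. Since $\mu_{j,k}$ has Shannon entropy at least $(j+k)h$, Lemma~\ref{count} bounds the relative entropy:
\[
\mathrm{KL}(\mu_s\,\|\,m_s^-\times m_s^+)\le\sum_{j,k}\pi_j\pi_k\big(\log(W_jW_k)-(j+k)h\big)\le2\log\frac1{1-\Theta}.
\]
Relative entropy is jointly lower semicontinuous under weak convergence. So $\mathrm{KL}(\mu\,\|\,m^-\times m^+)<\infty$, which implies absolute continuity.
\end{proof}

Let $\rho$ be the restriction of $m^-\times m^+$ to $X$. Climenhaga and Day \cite{CD} construct MMEs in the same way, starting from one-sided Hausdorff measures.

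\begin{lemma}\label{rho}
The measure $\rho$ is $\sigma$-invariant, $\rho(X)\geq1-\Theta$, and $\rho/\rho(X)$ is an MME.
\end{lemma}

\begin{proof}
For a letter $a$, \eqref{scale} shows that the set $E^-\times aE^+$ and its image $E^-a\times E^+$ under $\sigma$ both have $\rho$-measure
\[
\lambda^{-1}(m^-\times m^+)\{(x,y)\in E^-\times E^+:xay\text{ is free}\}.
\]
This proves invariance. Next, $1-\rho(X)\le\sum_{(u,v)\in\Sp}m^-([u]^-)\,m^+([v])\le\Theta$. Finally, $\rho([w])\le\lambda^{-|w|}$ for all $w$, so $\rho/\rho(X)$ has entropy at least $h$.
\end{proof}

\section{Proving uniqueness of MME and the Bernoulli property}\label{unique}

The bound $\rho(X)\geq1-\Theta$ used only the scaling property of $m^\pm$. That property survives restriction to the sequences which are generic for a given measure. We can therefore join a generic past of one MME to a generic future of another, and finish with the Hopf argument. A second estimate, shifted by one letter, rules out periodicity.

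\begin{theorem}\label{general}
If $X$ is nonempty and $\Theta<1$, then $X$ has a unique MME $\mu$, and it is Bernoulli. Every word $w$ satisfies $\mu([w])\le(1-\Theta)^{-1}e^{-|w|h(X)}$. For all $n$ and $\epsilon>0$, the $n$-letter words with $\mu([w])\geq\epsilon(1-\Theta)e^{-nh(X)}$ have total measure at least $1-\epsilon$.
\end{theorem}

\begin{proof}
Deleting the letters of $\F_1$ from $\A$, and all words containing them from $\F$, leaves $X$ unchanged and does not increase $\Theta$. So we assume $\F_1=\varnothing$. Put $t=q/\lambda\ge1$ and $\Phi=\sum_n|\F_n|\lambda^{-n}$. By \eqref{scale}, for Borel $E\subset\Omega^+$,
\begin{equation}\label{loss}
\lambda^{-1}\sum_{a\in\A}m^+\{y\in E:ay\text{ is not free}\}=t\,m^+(E)-m^+(\A E).
\end{equation}
For $E=\Omega^+$ the left side is at most $\Phi$, and so $t-1\le\Phi$.

Fix $p\geq1$. For a $\sigma^p$-invariant probability measure $\nu$, let $E^+(\nu)$ be the set of $y\in\Omega^+$ for which $\frac1n\sum_{i=0}^{n-1}\delta_{\sigma^{ip}(xy)}\to\nu$; this does not depend on $x$. Define $E^-(\nu)\subset\Omega^-$ in the same way, using $\sigma^{-ip}$. Write $\sigma\nu$ for the pushforward of $\nu$. A free future $ay$ lies in $E^+(\nu)$ if and only if $y\in E^+(\sigma\nu)$, and a free past $xa$ lies in $E^-(\nu)$ if and only if $x\in E^-(\sigma^{-1}\nu)$.

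Let $\mu$ and $\mu'$ be ergodic MMEs. Each is the average of the $p$ shifts of a $\sigma^p$-ergodic measure. Among the shifts belonging to $\mu$, choose $\nu$ to maximize $\alpha=m^-(E^-(\nu))$. Among those belonging to $\mu'$, choose $\nu'$ to maximize $\beta=m^+(E^+(\nu'))$. By Lemma~\ref{conf}, $\alpha,\beta>0$. By \eqref{scale} and maximality, for all words $u,v$ and all $j\in\Z$,
\begin{equation}\label{frost}
m^-(E^-(\nu)\cap[u]^-)\le\alpha\lambda^{-|u|},\qquad m^+(E^+(\sigma^j\nu')\cap[v])\le\beta\lambda^{-|v|}.
\end{equation}
Summing over splits gives
\begin{equation}\label{join0}
\rho\big(E^-(\nu)\times E^+(\nu')\big)\geq\alpha\beta(1-\Theta)>0.
\end{equation}

Now let $E=E^+(\sigma\nu')$ and $\beta'=m^+(E)\le\beta$. Note that $m^+(\A E)=\beta$. Consider the pairs $(x,y)\in E^-(\nu)\times E$ with $xy\notin X$. By \eqref{frost} and \eqref{loss}, those for which $x_{-1}y$ is not free have measure at most $\alpha(t\beta'-\beta)$. The others come from splits with $|u|\geq2$, so they have measure at most $\alpha\beta(\Theta-\Phi)$. Since $(t-1)\beta'\le\Phi\beta$,
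\begin{equation}\label{join1}
\rho\big(E^-(\nu)\times E^+(\sigma\nu')\big)\geq\alpha\beta'-\alpha(t\beta'-\beta)-\alpha\beta(\Theta-\Phi)\geq\alpha\beta(1-\Theta)>0.
\end{equation}

The measure $\rho$ is finite and $\sigma^p$-invariant, so forward and backward $\sigma^p$-averages of continuous functions agree $\rho$-a.e. Thus \eqref{join0} and \eqref{join1} force $\nu=\nu'=\sigma\nu'$. It follows that $\mu=\mu'=\nu$. So the MME is unique, and it is $\sigma^p$-ergodic for every $p$.

By Lemma~\ref{rho}, $\mu=\rho/\rho(X)$, which gives the upper bound on $\mu([w])$. Since $\mu\ll m^-\times m^+$, we have $\mu\ll\mu^-\times\mu^+$. So Lemma~\ref{bern} applies, and the period must be $1$. Finally, the $n$-letter words with $\mu([w])<\epsilon(1-\Theta)\lambda^{-n}$ have total measure at most $\epsilon(1-\Theta)\lambda^{-n}W_n\le\epsilon$, by Lemma~\ref{count}.
\end{proof}

\begin{theorem}\label{main}
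If there exists $c>0$ with $\sum_n|\F_n|c^n<|\A|c-1$, then $X$ has a unique MME, and it is Bernoulli.
\end{theorem}

\begin{proof}
The function $P(z)=1-qz+\sum_n|\F_n|z^n$ is continuous and convex on $[0,c]$, with $P(0)=1$ and $P(c)<0$. So it has a zero $r\in(0,c)$, and $P'(r)<0$. By Lemma~\ref{GSlem}, $X$ is nonempty and $\lambda\geq1/r$. Therefore
\[
\Theta\le\sum_n(n-1)|\F_n|r^n=1+rP'(r)-P(r)<1,
\]
and Theorem~\ref{general} applies.
\end{proof}

\section{Meromorphic extension of $W(z)$}\label{mero}

In this section and the next, we assume only that $h_\F<h$. Fix positive numbers
\[
\theta<\lambda^{-1}<c<e^{-h_\F}\quad\text{with}\quad\theta c>\lambda^{-2}.
\]
Then $W(\theta)<\infty$ and $\sum_{(u,v)\in\Sp}c^{|u|+|v|}<\infty$, and the disc $\Delta=\{|z|<\sqrt{\theta c}\}$ contains $1/\lambda$.

\begin{definition}
A \textbf{tree} is a nonempty set $V\subset\W$ which is closed under taking prefixes. Its \textbf{boundary} $\partial V$ is the set of words in $\W\setminus V$ all of whose proper prefixes lie in $V$. We put $G_V(z)=\sum_{w\in V}z^{|w|}$. For a free word or free past $x$, we let $V(x)=\{w\in\A^*:xw\text{ is free}\}$ and $G_x=G_{V(x)}$.
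\end{definition}

If $s\in\partial V(x)$, then $xs$ contains a forbidden word which includes the last letter of $s$ and does not lie inside $s$. Thus
\begin{equation}\label{bdry}
s\in\partial V(x)\ \Longrightarrow\ (u,s)\in\Sp\text{ for some suffix }u\text{ of }x.
\end{equation}
Each word of $\W\setminus V$ is uniquely of the form $sw$ with $s\in\partial V$ and $w\in V(s)$. So for $|z|<1/\lambda$,
\begin{equation}\label{incl}
G_V(z)=W(z)-\sum_{s\in\partial V}z^{|s|}G_s(z).
\end{equation}
This recursion is the one behind Anick's chains \cite{anick}. We treat it as a Fredholm equation in the Hilbert space $\mathcal H$ of functions $\phi:\W\to\mathbb C$ with $\|\phi\|^2=\sum_{u\in\W}\theta^{|u|}|\phi(u)|^2<\infty$.

\begin{theorem}\label{merothm}
The function $G(z)=(G_u(z))_{u\in\W}$ extends to a meromorphic $\mathcal H$-valued function on $\Delta$. Consequently, $W(z)$ extends meromorphically to the disc $|z|<e^{-(h+h_\F)/2}$.
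\end{theorem}

\begin{proof}
The constant function $\mathbf 1$ lies in $\mathcal H$, and the coefficients of each $G_u$ are at most those of $W$. So $G$ is holomorphic with values in $\mathcal H$ for $|z|<1/\lambda$. Since $W(z)=1+z\sum_{a\in\W_1}G_a(z)$, \eqref{incl} says that $G(z)=\mathbf1+K(z)G(z)$, where
\[
(K(z)\phi)(u)=z\sum_{a\in\W_1}\phi(a)-\sum_{s\in\partial V(u)}z^{|s|}\phi(s).
\]
The first term is a bounded operator of rank one. For $|z|^2\le\theta c$, \eqref{bdry} bounds the squared Hilbert--Schmidt norm of the second term:
\[
\sum_{u\in\W}\ \sum_{s\in\partial V(u)}\theta^{|u|}\,\frac{|z|^{2|s|}}{\theta^{|s|}}\le W(\theta)\sum_{(u',s)\in\Sp}\theta^{|u'|}c^{|s|}<\infty.
\]
So $K$ is a holomorphic family of compact operators on $\Delta$, with $K(0)=0$. The analytic Fredholm theorem \cite[Theorem VI.14]{reedsimon} states that for such a family, $(I-K(z))^{-1}$ is meromorphic provided it exists at one point. Hence $(I-K(z))^{-1}\mathbf1$ is the desired extension. For the last claim, note that $W=G_\varnothing$, and let $\theta\uparrow\lambda^{-1}$ and $c\uparrow e^{-h_\F}$.
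\end{proof}

Let $D$ be the order of the pole of $G$ at $1/\lambda$. Evaluating $W_nz^n\le W(z)$ at $z=n/((n+1)\lambda)$ gives
\begin{equation}\label{poly}
W_n=O(n^D\lambda^n).
\end{equation}

\begin{definition}
A tree $V$ is \textbf{regular} if $\sum_{s\in\partial V}c^{|s|}<\infty$. A free past $x$ is \textbf{regular} if $V(x)$ is regular.
\end{definition}

\begin{lemma}\label{reg}
If $V$ is regular, then $G_V$ extends meromorphically to $\Delta$, and $(1-\lambda z)^DG_V(z)$ is holomorphic at $1/\lambda$. Let $\Psi_d(V)$ be the coefficient of $(1-\lambda z)^{-d}$ in the Laurent expansion of $G_V$ there. If the trees $V_n$ are regular and $\sum_{s\in\partial V_n\triangle\partial V}c^{|s|}\to0$, then $\Psi_d(V_n)\to\Psi_d(V)$.
\end{lemma}

\begin{proof}
For $S\subset\W$ and $z\in\Delta$ not a pole of $G$, the Cauchy--Schwarz inequality gives
\[
\sum_{s\in S}|z^{|s|}G_s(z)|\le\Big(\sum_{s\in S}c^{|s|}\Big)^{1/2}\|G(z)\|.
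\]
So the right side of \eqref{incl} is a bounded linear functional of $G(z)$ which depends holomorphically on $z\in\Delta$. This proves the first claim. The same inequality shows that $G_{V_n}\to G_V$ uniformly on a small circle around $1/\lambda$, which proves the second.
\end{proof}

\section{Proving finiteness of the set of ergodic MMEs}\label{finiteness}

We first read off the conditional measures of an MME from the poles of the functions $G_x$. For a regular past $x$, let $d(x)\in\{0,\ldots,D\}$ be the order of the pole of $G_x$ at $1/\lambda$, with $d(x)=0$ if there is no pole.

Suppose that $x$ is regular, $a$ is a letter, and $xa$ is free. Every $s\in\partial V(xa)$ satisfies $as\in\partial V(x)$ or $as\in\F$, so $xa$ is regular. Moreover,
\[
G_x(z)=1+z\sum_{a:\,xa\text{ free}}G_{xa}(z),
\]
and all terms are positive on $(0,1/\lambda)$. So $d(xa)\le d(x)$.

For $d\geq0$ and regular $x$ with $d(x)\le d$, put
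\[
\psi_d(x)=\Psi_d(V(x))=\lim_{z\uparrow1/\lambda}(1-\lambda z)^dG_x(z)\geq0.
\]
This is positive exactly when $d(x)=d$. Put $\psi_d=0$ on pasts which are not free. Then
\begin{equation}\label{harm}
\psi_d(x)=\lambda^{-1}\sum_{a\in\A}\psi_d(xa)+\begin{cases}1&\text{if }d=0,\\0&\text{if }d\geq1.\end{cases}
\end{equation}
For $d\geq1$, the formula $m^d_x([w])=\lambda^{-|w|}\psi_d(xw)$ therefore defines a finite measure on futures. It is carried by $\Omega(x)=\{y:xy\in X\}$.

Write $\mu_x$ for the conditional law of the future given the past $x$ under $\mu$. The entropy comparison in the next proof is the standard one for $g$-measures \cite{ledrappier}.

\begin{lemma}\label{cond}
For each ergodic MME $\mu$, there is $d=d(\mu)\in\{1,\ldots,D\}$ such that $\mu^-$-a.e.\ $x$ is regular and satisfies $d(x)=d$ and $\mu_x=m^d_x/\psi_d(x)$.
\end{lemma}

\begin{proof}
Let $P_C$ be the set of free pasts $x$ such that $\mu([u])\le Cc^{|u|}$ for all suffixes $u$ of $x$. Since $c>e^{-h}$, the Shannon--McMillan--Breiman theorem shows that $\mu^-(\bigcup_CP_C)=1$. By \eqref{bdry},
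\[
\int_{P_C}\sum_{s\in\partial V(x)}c^{|s|}\,d\mu^-(x)\le C\sum_{(u,s)\in\Sp}c^{|u|+|s|}<\infty.
\]
So a.e.\ past is regular. The function $d(x)$ is nonincreasing along orbits, so by ergodicity it equals a constant $d$ a.e.

Put $g(a\mid x)=\psi_d(xa)/(\lambda\psi_d(x))$. By \eqref{harm}, $\sum_ag(a\mid x)\le1$, with strict inequality if $d=0$. Let $\phi(xy)=\log\psi_d(x)$, which is finite a.e. Then
\[
0\le-\log g(y_0\mid x)=h+\phi-\phi\circ\sigma.
\]
The coboundary $\phi-\phi\circ\sigma$ is bounded below, and its ergodic averages tend to $0$ in measure, so its integral is $0$. Hence
\[
\int-\log g(y_0\mid x)\,d\mu=h=\int-\log\mu_x([y_0])\,d\mu.
\]
By the equality case of Gibbs' inequality, $g(a\mid x)=\mu_x([a])$ for all $a$ and a.e.\ $x$. In particular $d\geq1$. Multiplying successive conditional probabilities gives the formula for $\mu_x$.
\end{proof}

\begin{lemma}\label{consistent}
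If $d\geq1$ and $x,x'$ are regular pasts with $d(x),d(x')\le d$, then $m^d_x$ and $m^d_{x'}$ have the same restriction to $\Omega(x)\cap\Omega(x')$.
\end{lemma}

\begin{proof}
Let $V=V(x)\cap V(x')$. Let $V_n$ be the tree of those $w\in V(x)$ whose prefix of length $\min(n,|w|)$ lies in $V(x')$. The boundaries of $V$ and $V_n$ are contained in $\partial V(x)\cup\partial V(x')$, and they contain the same words of length at most $n$. So Lemma~\ref{reg} gives $\Psi_d(V_n)\to\Psi_d(V)$.

On the other hand, $G_{V_n}(z)$ differs from $z^n\sum_{w\in V\cap\A^n}G_{xw}(z)$ by a polynomial, and each $G_{xw}$ has a pole of order at most $d$. Thus
\[
\Psi_d(V_n)=\sum_{w\in V\cap\A^n}m^d_x([w])\longrightarrow m^d_x(\Omega(x')).
\]
So $m^d_x(\Omega(x'))=\Psi_d(V)$, and by symmetry this equals $m^d_{x'}(\Omega(x))$.

For $w\in V$, apply this to the pasts $xw$ and $x'w$ and multiply by $\lambda^{-|w|}$. We obtain $m^d_x([w]\cap\Omega(x'))=m^d_{x'}([w]\cap\Omega(x))$. For $w\notin V$, both sides vanish.
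\end{proof}

We next show that a typical past of one MME can be joined to a typical future of any nearby MME.

\begin{lemma}\label{glue}
There exists $N$ such that $(\nu^-\times\mu^+)(X)>0$ for all MMEs $\mu,\nu$ with $\sum_{w\in\A^N}|\mu([w])-\nu([w])|\le\frac12$.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$ with $h_\F<h-3\epsilon$, and put $\eta=h-\epsilon$. For an MME $\mu$, let $I_n(y)=-\log\mu([y_0\ldots y_{n-1}])$. We have $\mu(I_n>\log W_n+\tau)\le e^{-\tau}$ for $\tau\geq0$, and so $\int(I_n-\log W_n)^+d\mu\le1$. Since $\int I_n\,d\mu\geq nh$, \eqref{poly} gives
\[
\int(\log W_n-I_n)^+d\mu\le\log W_n-nh+1=O(\log n).
\]
As $\log W_n\geq nh$, Markov's inequality yields $\mu(I_n<n(h-\epsilon/2))=O(n^{-1}\log n)$, uniformly in $\mu$. These bounds are summable along the squares, and $I_n$ is nondecreasing in $n$. So for all large $N$ and every MME $\mu$, the set
\[
Q=\{y\in\Omega^+:\mu([v])\le e^{-|v|\eta}\text{ for all prefixes $v$ of $y$ with }|v|\geq N\}
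\]
has $\mu^+(Q)\geq\frac78$. Likewise, the set $P\subset\Omega^-$ defined using $\nu$ and suffixes has $\nu^-(P)\geq\frac78$.

For $w\in\W_N$, let $P_w=P\cap[w]^-$ and $Q_w=Q\cap[w]$. Under the hypothesis on $\mu$ and $\nu$, we have $\sum_w\min(\nu^-(P_w),\mu^+(Q_w))\geq1-\frac14-\frac18-\frac18=\frac12$. By Cauchy--Schwarz,
\[
\sum_{w\in\W_N}\nu^-(P_w)\,\mu^+(Q_w)\geq\frac1{4W_N}.
\]
If $(xw,wy)\in P_w\times Q_w$ and $xwy$ is not free, then $uwv\in\F$ for some suffix $u$ of $x$ and prefix $v$ of $y$. A word of $\F_n$ can be written as $uwv$ with $|w|=N$ in at most $n$ ways, and each way accounts for $(\nu^-\times\mu^+)$-measure at most $e^{-(n+N)\eta}$. Summed over all $w$, such pairs therefore have measure at most
\[
e^{-N\eta}\sum_{n>N}n|\F_n|e^{-n\eta}=O\big(Ne^{-N(h+\epsilon)}\big).
\]
By \eqref{poly}, this is less than $1/(4W_N)$ for large $N$. So for some $w$, the pairs $(xw,wy)$ with $xwy$ free have positive $(\nu^-\times\mu^+)$-measure. By invariance, $\mu^+(wE)\le\mu^+(E)$ for all Borel $E$. Hence the corresponding pairs $(xw,y)\in X$ also have positive measure.
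\end{proof}

\begin{theorem}\label{finite}
If $h_\F<h(X)$, then $X$ has finitely many ergodic MMEs, and each is Bernoulli up to a period.
\end{theorem}

\begin{proof}
Let $\mu$ and $\nu$ be ergodic MMEs which satisfy the hypothesis of Lemma~\ref{glue} and have $d(\mu)=d(\nu)$. Then
\[
\iint\mu_x(\Omega(x'))\,d\mu^-(x)\,d\nu^-(x')=(\nu^-\times\mu^+)(X)>0.
\]
By Lemmas~\ref{cond} and \ref{consistent}, the measures $\mu_x$ and $\nu_{x'}$ are therefore not mutually singular, for a set of pairs $(x,x')$ of positive $(\mu^-\times\nu^-)$-measure.

Almost every $\mu_x$ is carried by the $\mu$-generic futures, and almost every $\nu_{x'}$ by the $\nu$-generic futures. So $\mu=\nu$. Thus distinct ergodic MMEs with the same value of $d$ have $N$-letter marginals at distance more than $\frac12$ in a compact simplex. Since $d\le D$, there are only finitely many ergodic MMEs.

Now take $\nu=\mu$, and suppose that $\mu$ is singular with respect to $\mu^-\times\mu^+$. Then there is a Borel set $S$ whose sections satisfy $\mu_x(S_x)=1$ and $\mu^+(S_x)=0$ for a.e.\ $x$. The second condition gives $\mu_{x'}(S_x)=0$ for a.e.\ $x'$. So $\mu_x\perp\mu_{x'}$ for almost every pair, contrary to the first paragraph. Lemma~\ref{bern} completes the proof.
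\end{proof}

\section{Sharpness of the hypotheses}\label{examples}

We use the following standard fact. If a finite, uniquely decipherable set of blocks $b$ satisfies $\sum_bk^{-|b|}=1$, then the subshift of concatenations of these blocks has entropy $\log k$. For a set of letters $B$, we write $B^n$ for the set of $n$-letter words over $B$.

\begin{theorem}\label{sharp}
{\rm(a)} On every alphabet with at least two letters, there is a forbidden list for which $\Theta=1$, equality holds in \eqref{millerhyp} for some $c$, and $X$ has two ergodic MMEs.

{\rm(b)} For every $\epsilon>0$, there are $\A$ and $\F$ for which $\Theta<1+\epsilon$ and $X$ has infinitely many ergodic MMEs.
\end{theorem}

\begin{proof}
(a) For $q=3$, the following list is the one used in \cite{BR} to show that $W_n\lambda^{-n}$ can be unbounded. Write $\A=\{0,1\}\sqcup B$, and let $\F=\{0w1:w\in B^*\}$. In a point of $X$, no $1$ lies to the right of a $0$. By recurrence, every ergodic measure is carried by the full shift on $B\cup\{0\}$ or the full shift on $B\cup\{1\}$. So $\lambda=q-1$, and there are two ergodic MMEs. For $c=1/(q-1)$, we have $1-(q-2)c=c$, and hence
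\[
\sum_n|\F_n|c^n=\frac{c^2}{1-(q-2)c}=qc-1,\qquad\Theta=\frac{c^2}{(1-(q-2)c)^2}=1.
\]

(b) Let $t\geq2$ be an integer, $k=t^3$, and $\A=\{0\}\sqcup B\sqcup C$ with $|B|=|C|=k$. Let $\F$ be the union of the following sets:
\begin{enumerate}
\item[(i)] $BC$, $0B$ and $C0$;
\item[(ii)] $B0^jC^{t^{2j}+1}$ and $B^{t^j+1}0^jC$, for $j\geq1$;
\item[(iii)] $B0^iC^aB^b0^jC$, for $1\le i<j$, $1\le a\le t^{2i}$ and $1\le b\le t^j$.
\end{enumerate}
Let $Y_j$ be the subshift of concatenations of blocks from the sets $0^jC^aB^b$, where $1\le a\le t^{2j}$ and $1\le b\le t^j$. The $Y_j$ are disjoint subsets of $X$. Each has entropy $\log k$, because $k^{-j}t^{2j}t^j=1$.

Consider an ergodic measure which is not carried by $B^\Z$, $C^\Z$ or $\{0\}^\Z$. By (i) and recurrence, a typical point consists of finite runs of types $0$, $C$, $B$, in this cyclic order. By (ii) and (iii), the lengths of successive runs of $0$s are nonincreasing, so by recurrence they are constant. The measure is then carried by some $Y_j$. Hence $h=\log k$, and every $Y_j$ carries an ergodic MME.

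The words in (i) contribute $1+2/k$ to $\Theta$. For each $j$, the words in (ii) contribute $(t^{2j}+t^j+2j+2)t^{-3j}\le4t^{-j}$. For each pair $i<j$, the words in (iii) contribute at most
\[
t^{2i+j}(t^{2i}+t^j+i+j+1)\,t^{-3i-3j}\le t^{i-2j}+2t^{-i-j}\le3t^{-j-1}.
\]
So $\Theta=1+O(1/t)$, and we take $t$ large.
\end{proof}

\begin{theorem}\label{profile}
Let $p_1=0$ and $p_n\ge0$ for $n\geq2$, and let $Q(z)=1-z+\sum_np_nz^n$.

{\rm(a)} If $Q(z)<0$ for some $z>0$, then on any alphabet, every list with $|\F_n|\le p_n|\A|^n$ for all $n$ induces a subshift with a unique MME.

{\rm(b)} If $Q(z)\in(0,\infty]$ for all $z>0$, then on every sufficiently large alphabet, some finite list with $|\F_n|\le p_n|\A|^n$ for all $n$ induces a subshift with two ergodic MMEs.
\end{theorem}

\begin{proof}
Part (a) is Theorem~\ref{main} with $c=z/q$.

For (b), note that $p_{n_0}>0$ for some $n_0$. For $N\geq n_0$, the sets $\{z>0:1-z+\sum_{n\le N}p_nz^n\le0\}$ are compact and decreasing, and their intersection is empty. So one of them is empty, and we may assume that only finitely many $p_n$ are nonzero.

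The function $(z-1)/\sum_np_nz^n$ then attains its maximum $s\in(0,1)$ on $[1,\infty)$ at some $z_0>1$. The polynomial $1-z+s\sum_np_nz^n$ has a double zero at $z_0$, which means that
\[
s\sum_np_nz_0^{n-1}=1-\frac1{z_0},\qquad s\sum_n(n-1)p_nz_0^{n-1}=\frac1{z_0}.
\]
Put $b_n=\lfloor sp_nz_0^{n-1}q\rfloor$ and $k=\sum_n(n-1)b_n$. Then $k\le q/z_0$, and $q-k-\sum_nb_n$ is nonnegative and bounded as $q\to\infty$. Partition $\A$ into a set $C$ of size $k$, sets $B_n$ of size $b_n$, and a remainder $R$. Let
\[
\F=R\A^{n_0-1}\cup\bigcup_nB_nC^{n-1}.
\]
Since $b_nk^{n-1}\le sp_nq^n$ and $|R|=O(1)$, we have $|\F_n|\le p_nq^n$ for all $n$ once $q$ is large.

No point of $X$ contains a letter of $R$. So an ergodic measure is carried either by $C^\Z$ or by the subshift $Y$ of concatenations of blocks from the sets $B_nC^j$, $0\le j\le n-2$. These are disjoint subsets of $X$. Both have entropy $\log k$, because $\sum_n(n-1)b_n/k=1$. Each therefore carries an ergodic MME.
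\end{proof}

\begin{remark}
When all forbidden words have the same length $n\geq2$, Theorem~\ref{main} gives uniqueness for $|\F|<q^n(n-1)^{n-1}/n^n$. If $n$ divides $q$, then the list $B_nC^{n-1}$ with $|B_n|=q/n$ and $C=\A\setminus B_n$ has exactly $q^n(n-1)^{n-1}/n^n$ words, and it has two ergodic MMEs by the argument above. So in this case the bound is exact. This list is Blackburn's optimal non-overlapping code \cite{blackburn}. We do not determine the exact threshold for every fixed alphabet and every sequence of counts $|\F_n|$.
\end{remark}

\section{Applications}\label{apps}

An explicit example in \cite{pavlov} treats the following lists under the assumption $|\A|\geq768$.

\begin{corollary}
If $|\A|\geq3$, $\F_n=\varnothing$ for $n<14$, and $|\F_n|\le2^n$ for all $n$, then $X$ has a unique MME, and it is Bernoulli.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} with $c=3/8$, noting that $\sum_{n\geq14}(3/4)^n<1/8$.
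\end{proof}

\subsection{Power-free shifts}

\begin{definition}
Let $\alpha>1$. The \textbf{$\alpha$-free shift} on $q$ letters forbids, for every $\ell\geq1$, the words of length $n_\ell=\lceil\alpha\ell\rceil$ which have period $\ell$. The \textbf{$\alpha^+$-free shift} is defined in the same way with $n_\ell=\lfloor\alpha\ell\rfloor+1$.
\end{definition}

\begin{theorem}\label{power}
For $\alpha>1$, every $\alpha$-free or $\alpha^+$-free shift of positive entropy has finitely many ergodic MMEs, each Bernoulli up to a period. The $\alpha^+$-free shift has a unique MME, which is Bernoulli, if $q\ge2$ and $\alpha\geq4$, or $q\geq3$ and $\alpha\geq3$, or $q\geq4$ and $\alpha\geq2$. The same holds for the $\alpha$-free shift if $q\ge2$ and $\alpha>4$, or $q\geq3$ and $\alpha\geq3$, or $q\geq4$ and $\alpha>2$, or $q\geq5$ and $\alpha\geq2$.
\end{theorem}

\begin{proof}
Let $\F$ consist of those forbidden words which contain no shorter forbidden word. This does not change $\W$. The sequence $n_\ell$ is strictly increasing, and a word of $\F_{n_\ell}$ is determined by its first $\ell$ letters, which form a free word. So $|\F_{n_\ell}|\le W_\ell$, and $h_\F\le h/\alpha$ by \eqref{growth}. The first claim now follows from Theorem~\ref{finite}.

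For uniqueness, we bound $\lambda$ from below as in \cite{BR}. A word ending with a forbidden word of period $\ell$ is determined by all but its last $n_\ell-\ell$ letters. Hence $W_{n+1}\geq qW_n-\sum_\ell W_{n+1-n_\ell+\ell}$. The induction in Lemma~\ref{GSlem} then gives $\lambda\geq\beta$ for any $\beta>1$ with
\begin{equation}\label{beta}
\beta+\sum_{\ell\geq1}\beta^{1+\ell-n_\ell}\le q.
\end{equation}
For such $\beta$, we have $\Theta\le\sum_\ell(n_\ell-1)|\F_{n_\ell}|\beta^{-n_\ell}$.

In general $|\F_{n_\ell}|\le q^\ell$. In the square-free case $n_\ell=2\ell$, we use instead that $|\F_2|=q$ and $|\F_{2\ell}|\le(q-1)^\ell+q-1$ for $\ell\geq2$. The latter holds because the first half of such a word is a proper coloring of the cycle of length $\ell$. Every case of the theorem falls under a row of the following table.
\[
\begin{array}{c|c|c|c}
\text{alphabet}&\text{lengths}&\beta&\text{bound on }\Theta\\\hline
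q\geq2&n_\ell\geq4\ell+1&q-0.22&0.70\\
q\geq3&n_\ell\geq3\ell&q-0.5&0.65\\
q\geq4&n_\ell\geq2\ell+1&q-0.4&0.36\\
q\geq5&n_\ell=2\ell&q-1.39&0.993
\end{array}
\]
In each row, $(n-1)\beta^{-n}$ decreases in $n$ over the relevant range, so it suffices to consider the smallest lengths $n_\ell$. For the smallest $q$, both \eqref{beta} and the last column are obtained by summing series of the forms $\sum x^\ell$ and $\sum\ell x^\ell$. Increasing $q$ and $\beta$ by $1$ preserves \eqref{beta} and decreases $q/\beta^2$ and $(q-1)/\beta^2$, so it decreases every term in the bound on $\Theta$. Theorem~\ref{general} therefore applies.
\end{proof}

\begin{remark}
The ternary square-free shift and the binary cube-free shift have positive entropy \cite{brandenburg}. So each has finitely many ergodic MMEs. By Theorem~\ref{merothm}, the generating functions of ternary square-free words and of binary cube-free words extend meromorphically to $|z|<\lambda^{-3/4}$ and $|z|<\lambda^{-2/3}$ respectively. Our results do not decide whether the MME is unique in these two cases.
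\end{remark}

\end{document}
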